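# Banach spaces of Besicovitch functions are exactly the separable isomorphically polyhedral spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Besicovitch function is a continuous function on $[0,1]$ with no one-sided derivative, finite or infinite, at any point. We prove that a Banach space is isometric to a subspace of $C[0,1]$ whose nonzero elements are Besicovitch functions if and only if it is separable and has an equivalent polyhedral norm. In particular, no such subspace is universal for separable Banach spaces, and $C(K)$ has such an embedding only when $K$ is countable. This settles a problem stated by Dudák.

## 1. Introduction

All Banach spaces are real. Rodríguez-Piazza [RP] proved that every separable Banach space is isometric to a subspace of $C[0,1]$ whose nonzero elements are nowhere differentiable. Hencl [He] made these functions nowhere approximately differentiable and nowhere Hölder. These theorems do not exclude infinite one-sided derivatives. Functions with no finite or infinite one-sided derivative were constructed by Besicovitch [Be] and Morse [Mo], and they form a meagre set by a theorem of Saks [Sa].

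Call a closed subspace of $C[0,1]$ a *Besicovitch space* if all its nonzero elements are Besicovitch functions. The following was known.

- Bobok [Bo] constructed an infinite-dimensional Besicovitch space (see also the account in [Du]).
- Bobok and Dudák [BD] constructed one isometric to $c$.
- Dudák [Du] constructed one isometric to $C(K)$ for every countable compact $K$.

Dudák asks for which compact metrizable $K$ this is possible. He records as open the question whether some Besicovitch space is universal for separable Banach spaces [Du, §1].

We determine all Besicovitch spaces, both up to isometry and up to isomorphism. A norm is *polyhedral* if the unit ball of every finite-dimensional subspace is a polytope. A space is *isomorphically polyhedral* if it has an equivalent polyhedral norm. A *modulus* is a continuous nondecreasing function $\omega:[0,1]\to[0,\infty)$ that vanishes exactly at $0$. At the endpoints of $[0,1]$, "each side" means the one available side.

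**Theorem.** *For a Banach space $X$ the following are equivalent.*

1. *$X$ is linearly isometric to a Besicovitch space.*
2. *$X$ is isomorphic to a closed subspace of $C[0,1]$ in which no function has an infinite right derivative at any point of $[0,1)$.*
3. *$X$ is separable and isomorphically polyhedral.*

*If these hold and $\omega$ is any modulus, the isometric embedding can be chosen so that every nonzero $f$ in its range satisfies, at every $t$ and from each side,*
$$\liminf_{u\to t}\frac{|f(u)-f(t)|}{|u-t|}<\infty,\qquad \limsup_{u\to t}\frac{|f(u)-f(t)|}{\omega(|u-t|)}=\infty. \tag{1.1}$$

**Corollary.**

(a) *Every Besicovitch space has separable dual, and each of its infinite-dimensional closed subspaces contains an isomorphic copy of $c_0$. Hence no Besicovitch space contains an isomorphic copy of $\ell_p$, $1\le p<\infty$, and none is universal.*

(b) *For a compact Hausdorff space $K$, the space $C(K)$ is isometric, or isomorphic, to a Besicovitch space if and only if $K$ is countable.*

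(c) *Every finite-dimensional space, and every equivalent renorming of $c_0$ or of $C(K)$ with $K$ countable, is isometric to a Besicovitch space.*

Part (c) includes strictly convex renormings of $c_0$. These do not embed isometrically in any $C(K)$ with $K$ countable, since each of the countably many functionals $\pm\delta_s$ can norm at most one of their unit vectors.

**Method.** The plan of the embedding is taken from the work of Pellegrino and Raposo [PR] on graph dimension. They build the space on a small compact set and extend it across the gaps. They also distribute each coordinate over infinitely many pieces, so that one nonzero coordinate forces the irregularity of any infinite combination. Section 6 follows this plan. Our pieces are successive generations of gaps, filled with alternating signs as in Besicovitch's construction.

Two further ingredients are needed. Sections 4 and 5 produce a compact set on which no infinite derivatives occur. Section 3 proves that polyhedrality is necessary.

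## 2. Preliminaries

Write $B$ for the unit ball of $X^*$. We regard each $x\in X$ as a weak\* continuous function on $X^*$, and write $x(z)$, $\max_A x$ and $\operatorname{osc}(x,A)$ accordingly. A *boundary* is a subset of $B$ on which every $x\in X$ takes the value $\|x\|$. We use three published results.

**(F)** (Fonf [Fo].) A separable space with a polyhedral norm has a countable boundary and a separable dual. An infinite-dimensional Banach space with a polyhedral norm contains an isomorphic copy of $c_0$.

**(DFH)** (Deville, Fonf and Hájek [DFH].) If $(X,\|\cdot\|)$ is separable and isomorphically polyhedral and $\varepsilon>0$, there is a polyhedral norm $N$ with $\|\cdot\|\le N\le(1+\varepsilon)\|\cdot\|$.

**(S)** (Simons' inequality [Si].) Let $(g_n)$ be a uniformly bounded sequence of real functions on a set $G$. Suppose that $\sum\lambda_ng_n$ attains its supremum on $G$ whenever $\lambda_n\ge0$ and $\sum\lambda_n=1$. Then
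$$\inf\{\sup_G g: g\in\operatorname{conv}\{g_n\}\}\le\sup_G\limsup_n g_n .$$

Let $P\subset X^*$ be the dual ball of an equivalent norm. A *support point* of $P$ is a point at which some nonzero $x\in X$ attains its maximum over $P$. Call $P$ *admissible* if its support points are covered by countably many norm compact sets. The next lemma is a standard argument going back to Fonf and Hájek [Fo, Ha].

**Lemma 1.** *Suppose $X$ has a boundary covered by countably many norm compact sets. For every $\varepsilon>0$ there is a polyhedral norm $N$ with admissible dual ball and $\|\cdot\|\le N\le(1+\varepsilon)\|\cdot\|$.*

*Proof.* Cover the boundary by nonempty symmetric norm compact sets $H_n\subset B$. Put $\varepsilon_n=\varepsilon2^{-n}$ and choose $\delta_n>0$ with $(1+\varepsilon_n)(1-\delta_n)>1$. Let $F_n\subset H_n$ be a finite symmetric $\delta_n$-net, and set
$$N(x)=\sup_n\,(1+\varepsilon_n)\max_{F_n}x .$$
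Then $\|x\|<N(x)\le(1+\varepsilon)\|x\|$ for $x\ne0$.

Fix $x\neq0$ and choose $m$ with $(1+\varepsilon_m)\|x\|<N(x)$. This inequality persists near $x$. So near $x$, the norm $N$ is the maximum over the finite set $D_m=\bigcup_{n\le m}(1+\varepsilon_n)F_n$. By compactness of finite-dimensional spheres, $N$ is polyhedral.

Suppose $z$ lies in the dual ball of $N$ and $x(z)=N(x)$. For $y\in X$ and small $s>0$,
$$N(x)+s\,y(z)\le N(x+sy)\le N(x)+s\max_{D_m}y .$$
By separation, $z$ lies in the compact set $\operatorname{conv}D_m$. ∎

Together, (DFH), (F) and Lemma 1 give the following.

**(A)** If $X$ is separable and isomorphically polyhedral, then for every $\delta>0$ there is an admissible $P$ with $B\subset P\subset(1+\delta)B$.

## 3. Polyhedrality is necessary

**Proposition 2.** *Let $X\subset C[0,1]$ be a closed subspace in which no function has an infinite right derivative anywhere. Then $X$ is isomorphically polyhedral.*

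*Proof.* **Step 1: maxima can be pushed off any null set.** Let $Z\subset[0,1)$ be Lebesgue null and let $\varepsilon>0$. Choose open sets $O_k\subset\mathbb R$ containing $Z$ with $|O_k|\le\varepsilon2^{-k}$, and put
$$\varphi(t)=\sum_{k\ge1}|O_k\cap[0,t]|.$$
Then $\varphi$ is continuous, $0\le\varphi\le\varepsilon$, and $\varphi'_+=+\infty$ on $Z$. We claim that
$$\text{for every }f\in X,\text{ no maximum point of }f+\varphi\text{ lies in }Z. \tag{3.1}$$
Indeed, at a maximum point $t\in Z$ we would have $f(u)-f(t)\le-(\varphi(u)-\varphi(t))$ for all $u>t$, and so $f'_+(t)=-\infty$.

**Step 2: the evaluations $\delta_t\in X^*$ form a norm separable set.** Let $\nu$ be Lebesgue measure plus a unit mass at $1$. We claim that for every $t$ and $\varepsilon>0$ there is $M>0$ with
$$f(t)\le\varepsilon\|f\|_\infty+M\|f\|_{L^2(\nu)}\qquad(f\in X). \tag{3.2}$$

Otherwise there are $f_n\in X$ with $\|f_n\|_\infty=1$, $f_n(t)>\varepsilon$ and $\|f_n\|_{L^2(\nu)}\to0$. After passing to a subsequence, $f_n\to0$ pointwise outside a null set $Z\subset[0,1)$. Take $\varphi$ from Step 1 with $0\le\varphi\le\varepsilon/2$.

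Since $X$ is closed, every countable convex combination of the $f_n$ lies in $X$. By (3.1), we may therefore apply (S) to $g_n=f_n+\varphi$ on $G=[0,1]\setminus Z$. The right side of (S) is at most $\varepsilon/2$. But every $g\in\operatorname{conv}\{g_n\}$ satisfies
$$\sup_Gg=\max_{[0,1]}g\ge g(t)>\varepsilon .$$
This contradiction proves (3.2).

Let $J:X\to L^2(\nu)$ be the inclusion. Give $X\oplus L^2(\nu)$ the norm $\varepsilon\|f\|_\infty+M\|h\|_{L^2(\nu)}$, and extend the functional $(f,Jf)\mapsto f(t)$ by the Hahn–Banach theorem. This shows that $\delta_t$ is within $\varepsilon$ of the range of $J^*$. As $\varepsilon$ is arbitrary, every $\delta_t$ lies in the closure of that range, which is separable.

**Step 3: renorming.** For $z\in X^*$ the function $t\mapsto\|\delta_t-z\|$ is lower semicontinuous. By Step 2, $t\mapsto\delta_t$ is therefore a Borel map into a separable metric space. Lusin's theorem gives compact sets $K_n\subset[0,1]$ on which this map is norm continuous and whose union has full measure. Include $\{1\}$ among them.

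Apply Step 1 to $Z=[0,1]\setminus\bigcup K_n$ with $\varepsilon=1/2$, and define the equivalent norm
$$|||f|||=\max_{t\in[0,1]}\frac{|f(t)|}{1-\varphi(t)} .$$
Suppose $|||f|||=1$. After changing the sign of $f$ if necessary, we have $f+\varphi\le1$, with equality at some $t$. By (3.1), $t\in\bigcup K_n$. Hence the norm compact sets
$$\{\pm\delta_t/(1-\varphi(t)):t\in K_n\}$$
together form a boundary for $|||\cdot|||$. Lemma 1 finishes the proof. ∎

## 4. A tree of convex sets

Let $X\neq\{0\}$ be separable. A *box* is a set $W=\{z\in X^*:\alpha_i\le x_i(z)\le\beta_i,\ 1\le i\le k\}$, where $k\ge0$ and $x_i\in X$. In Propositions 3 and 4 we fix:

- an admissible $P$ with $B\subset P\subset2B$;
- a box $W$ such that $C=P\cap W$ is nonempty;
- a number $0<\varepsilon\le1$.

For a node $a$ of a rooted tree, $|a|$ is its level. The root is $\varnothing$.

**Proposition 3.** *There is a rooted tree in which every node has a finite, nonzero number of children, together with nonempty weak\* compact convex sets $A_a\subset D_a\subset C+\varepsilon B$, finite sets $S_a\subset D_a$, and numbers $\eta_n>0$, such that:*

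(a) *$D_b\subset D_a$ for each child $b$ of $a$, and $\max_{|a|=n}\operatorname{osc}(x,D_a)\to0$ for every $x\in X$.*

(b) *$A_a=\operatorname{conv}\bigcup\{A_b: b\text{ a child of }a\}$, and $\max_{A_\varnothing}x\ge\max_Cx$ for every $x\in X$.*

(c) *For every unit vector $x$ and every branch $(a_n)$, there are infinitely many $n$ with*
$$\max_{A_{a_n}\cup S_{a_n}}x>\lim_k\max_{A_{a_k}}x+\eta_n .$$

The idea is to cut $C$ into overlapping cells and give a small bonus to points far from the walls of their cell. A branch violating (c) must collect almost all of this bonus. It then satisfies a first-order optimality condition on $P$, which allows us to use admissibility.

*Proof.* **Construction.** Choose finite-dimensional subspaces $\{0\}\ne E_1\subset E_2\subset\cdots$ with dense union, where $E_1$ contains the vectors defining $W$. Put $|z|_n=\|z|_{E_n}\|$. Choose $z_1,z_2,\ldots\in B$ separating the points of $X$, and put $\Omega_n=\{\pm z_1,\dots,\pm z_n\}$. Let $\Sigma_1\subset\Sigma_2\subset\cdots$ be norm compact sets covering the support points of $P$.

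For each $n\ge1$ choose a finite family $\mathcal R_n$ of functions $\rho(z)=\tilde\rho(z|_{E_n})$ such that the sets $\{\rho=1\}$ cover $C$. Here each $\tilde\rho:E_n^*\to[0,1]$ is smooth and has support of diameter at most $4^{-n}$. Write $\operatorname{supp}\rho$ for the preimage of $\operatorname{supp}\tilde\rho$, which is weak\* closed. The derivative $\rho'(z)$ is an element of $E_n$.

Choose an increasing sequence $\Lambda_n\ge n$ such that $\Lambda_n$ bounds the norms of the first and second derivatives of all $\rho\in\mathcal R_n$. Set
$$\varepsilon_n=\frac{\varepsilon4^{-n}}{\Lambda_n},\qquad\theta_n=\frac1{8\Lambda_n}\quad(n\ge1),\qquad\eta_n=\frac{\varepsilon_{n+1}}{n+1}\quad(n\ge0).$$
Then $\sum_{k>n}\varepsilon_k\Lambda_k=\varepsilon4^{-n}/3$ and $\eta_n\le4^{-n}$. Also $\theta_n\to0$ and $\eta_n/\theta_n\to0$.

The nodes of level $n$ are the words $a=((\rho_k,v_k))_{k\le n}$, with $\rho_k\in\mathcal R_k$ and $v_k\in\Omega_k$, for which
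$$C_a=C\cap\bigcap_{k\le n}\operatorname{supp}\rho_k$$
is nonempty. Every node has a child, by the covering property. Define
$$G_a(z)=z+\sum_{k\le n}\varepsilon_k\rho_k(z)v_k .$$

For a branch $\xi$, define $G_\xi$ by the corresponding infinite sum. The sets $C_a$ along $\xi$ decrease to a single point $z_\xi$, because they are weak\* compact and $C_a$ has $|\cdot|_n$-diameter at most $4^{-n}$ when $|a|=n\ge1$. Let $A_a$ be the weak\* closed convex hull of the points $G_\xi(z_\xi)$, where $\xi$ runs over the branches through $a$.

For $|a|=n\ge1$ choose a nonempty finite set $Y_a\subset C_a$ such that every point of $C_a\cap\Sigma_n$ is within norm distance $4^{-n}$ of $Y_a$. Put
$$S_a=\{G_a(y)+\varepsilon2^{-n}v:\ y\in Y_a,\ v\in\Omega_n\},$$
and let $S_\varnothing$ be empty. Finally, let $D_a$ be the weak\* closed convex hull of $A_a$, $S_a$ and all $S_b$ with $b$ a descendant of $a$. Since $\varepsilon/3+\varepsilon/2\le\varepsilon$, we have $D_a\subset C+\varepsilon B\subset3B$.

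**Proof of (a).** The inclusions are clear. Let $|a|=n\ge1$ and $y,z\in C_a$. Then $|\rho_k(y)-\rho_k(z)|\le\Lambda_k4^{-n}$ for $k\le n$, so
$$\|(G_a(y)-y)-(G_a(z)-z)\|\le4^{-n}/3 .$$
Thus $G_a(C_a)$ has $|\cdot|_n$-diameter at most $2\cdot4^{-n}$. Every point $G_\xi(z_\xi)$ or point of $S_b$ used to generate $D_a$ is within norm distance $2^{1-n}$ of $G_a(C_a)$. So $D_a$ has $|\cdot|_n$-diameter $O(2^{-n})$, uniformly in $a$. As $D_a\subset3B$ and $\bigcup E_n$ is dense, (a) follows.

The same estimate gives, for $y\in C_a$ and any branch $\xi$ through $a$,
$$\|(G_a(y)-y)-(G_\xi(z_\xi)-z_\xi)\|\le4^{-n}. \tag{4.1}$$

**Proof of (b).** The first assertion holds because the convex hull of finitely many weak\* compact convex sets is weak\* compact.

Given $x$, put $m_k=\max_{\Omega_k}x\ge0$. Let $|a|=n$ and $y\in C_a$. Extend $a$ to a branch $\xi$ by choosing $\rho_k(y)=1$ and $x(v_k)=m_k$ for all $k>n$. Then $z_\xi=y$, so
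$$\max_{A_a}x\ge x(G_a(y))+\sum_{k>n}\varepsilon_km_k. \tag{4.2}$$
Taking $a=\varnothing$ proves the second assertion.

**Proof of (c).** Fix a unit vector $x$ and a branch $\xi=((\rho_k,v_k))_{k\geq1}$ with nodes $a_n$. Put $z=z_\xi$. By (a), the limit in (c) equals $x(G_\xi(z))$. Suppose that (c) fails, so that
$$\max_{A_{a_n}\cup S_{a_n}}x\le x(G_\xi(z))+\eta_n\qquad\text{for all large }n. \tag{4.3}$$
There is $m>0$ with $m_k\ge m$ for all large $k$. Put $F_n=x\circ G_{a_n}$. By (4.2) and (4.3), for large $n$ and all $y\in C_{a_n}$,
$$F_n(y)-F_n(z)+\sum_{k>n}\varepsilon_km_k(1-\rho_k(z))\le\eta_n. \tag{4.4}$$
Taking $y=z$ gives $m(1-\rho_{n+1}(z))\le1/(n+1)$. Hence there is $N\ge1$ such that $\rho_k(z)>1/2$ for all $k>N$.

Let $y\in P$ agree with $z$ on $E_N$, and put $y_n=z+\theta_n(y-z)$. Then $y_n\in P$, and $y_n$ agrees with $z$ on $E_N$. So $y_n$ lies in $W$ and in $\operatorname{supp}\rho_k$ for $k\le N$. For $N<k\le n$, the bound $\|y-z\|\le4$ gives
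$$\rho_k(y_n)>\tfrac12-4\Lambda_n\theta_n=0.$$
Thus $y_n\in C_{a_n}$, and (4.4) yields $F_n(y_n)-F_n(z)\le\eta_n$ for large $n$.

The second derivative of $F_n$ has norm at most $1$. Its first derivative at $z$ is $x+e_n$, where
$$e_n=\sum_{k\le n}\varepsilon_k\,x(v_k)\,\rho_k'(z)\in E_n .$$
The vectors $e_n$ converge to some $e\in X$, with $\|e-e_n\|\le4^{-n}$. Taylor's formula gives
$$(x+e_n)(y-z)\le\eta_n/\theta_n+8\theta_n\longrightarrow0 .$$
Writing $x'=x+e$, we have proved that
$$x'(y)\le x'(z)\quad\text{whenever }y\in P\text{ and }y|_{E_N}=z|_{E_N}. \tag{4.5}$$

We claim that for all large $n$ there is $y\in Y_{a_n}$ with
$$|x(y-z)|\le6\cdot4^{-n}. \tag{4.6}$$

*Case 1: $x'\in E_N$.* For $n\ge N$, the vector $x$ is within $4^{-n}$ of $x'-e_n\in E_n$, which therefore has norm at most $2$. Every $y\in Y_{a_n}$ satisfies $|y-z|_n\le4^{-n}$ and $\|y-z\|\le4$. This gives (4.6).

*Case 2: $x'\notin E_N$.* Put $E=E_N+\mathbb Rx'$. By (4.5), $z|_E$ is not an interior point of the convex set $P|_E\subset E^*$. So some nonzero element of $E$ attains its maximum over $P$ at $z$. Thus $z$ is a support point, and $z\in C_{a_n}\cap\Sigma_n$ for all large $n$. Now (4.6) follows from the choice of $Y_{a_n}$.

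By (4.1) and (4.6), for all large $n$,
$$\max_{S_{a_n}}x\ge x(G_\xi(z))-7\cdot4^{-n}+\varepsilon m2^{-n}.$$
Since $\eta_n\le4^{-n}$, this contradicts (4.3). ∎

## 5. An embedding on a nowhere dense compact set

We now arrange the tree along a line. Each node is traversed infinitely many times, at slowly varying scales.

**Proposition 4.** *Let $I_0$ be a nondegenerate compact interval. There are a compact nowhere dense set $L\subset I_0$ and a weak\* continuous map $g:L\to C+\varepsilon B$ such that, for every $x\in X$, the function $f=x\circ g$ has these properties:*

(i) *$\max_Lf\ge\max_Cx$.*

(ii) *If $L$ accumulates at $t$ from a given side, there are points $u\in L$ on that side, arbitrarily close to $t$, with $f(u)\ge f(t)$.*

*Proof.* Take the tree of Proposition 3. Choose $c_a\in A_a$ and add it to $S_a$; this preserves (a)–(c). Choose $\tau_n\in(0,1)$ with $6\sum_{k\ge n}\tau_k\le\eta_n$ for all $n\ge0$.

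**Construction.** A *block* of level $n$ is a triple $(I,a,\Phi)$. Here $I$ is a nondegenerate compact interval, $|a|=n$, and $\Phi(y)=p+\mu y$ with $p\in X^*$ and $0<\mu\le1$. Start with the block $(I_0,\varnothing,\mathrm{id})$ and process every block as follows.

1. Mark the two endpoints of $I$ and give them the value $g=\Phi(c_a)$.
2. In the interior of $I$, choose disjoint nondegenerate compact intervals $\cdots<R_{-1}<R_0<R_1<\cdots$ of length at most $|I|/2$, tending to the two endpoints of $I$. Put
$$\Phi_j(y)=\Phi\big(c_a+(1-\tau_n)^{|j|}(y-c_a)\big).$$
3. In each $R_j$ choose disjoint nondegenerate compact intervals $I_{j,b}$, one for each child $b$ of $a$. The triples $(I_{j,b},b,\Phi_j)$ are blocks of level $n+1$.
4. In $R_j\setminus\bigcup_bI_{j,b}$ mark distinct points, one for each $s\in S_a$, and give them the values $g=\Phi_j(s)$.

Call $t$ *deep* if it lies in a block of every level. A deep point is interior to all its blocks and is not marked. By convexity, the sets $\Phi(A_a)$ of its blocks decrease. By (a), they intersect in a single point, which we define to be $g(t)$.

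Let $L$ consist of the marked and the deep points. Each processing step removes an open set from $I$, so $L$ is compact. A nondegenerate interval contained in $L$ would lie in a single block of every level. This is impossible, so $L$ is nowhere dense.

**Continuity.** By convexity and (a), every block satisfies
$$g(L\cap I)\subset\Phi(D_a),\qquad g(L\cap R_j)\subset\Phi_j(D_a).$$
The first inclusion gives $g(L)\subset C+\varepsilon B$. With (a), it also gives weak\* continuity at deep points. An endpoint of a block is approached by $L$ only from inside that block. There continuity follows from the second inclusion, because $\Phi_j(D_a)$ shrinks in norm to $\Phi(c_a)$ as $|j|\to\infty$. The remaining marked points are isolated.

**Proof of (i).** Starting from any block, always choose $j=0$ and a child that preserves $\max_{A_a}x$, as (b) allows. Since $\Phi_0=\Phi$, the resulting deep point shows that
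$$\max_{L\cap I}f\ge\max_{\Phi(A_a)}x .$$
For the initial block this gives (i). Applied to the blocks inside $R_j$, together with the marked points there, it gives
$$\max_{L\cap R_j}f\ge\max_{\Phi_j(A_a\cup S_a)}x. \tag{5.1}$$

**Proof of (ii).** If $t$ is an endpoint of a block, each $R_j$ of that block contains a marked point with value $\Phi_j(c_a)=g(t)$. So (ii) holds at $t$.

Now let $t$ be deep, with branch $(a_n)$. We may assume $\|x\|=1$. Put
$$h_n=\max_{A_{a_n}}x,\qquad H_n=\max_{A_{a_n}\cup S_{a_n}}x .$$
Suppose $f(u)<f(t)$ for all $u\in L\cap(t,t+\delta)$. For large $n$, the level-$n$ block $(I,a_n,\Phi)$ containing $t$ has length less than $\delta$. Let $t\in R_j$, write $c=c_{a_n}$, and let $\mu$ be the ratio of $\Phi$. Apply (5.1) to $R_{j+1}$ and use $g(t)\in\Phi_j(A_{a_{n+1}})$. This gives
$$\mu(1-\tau_n)^{|j+1|}(H_n-x(c))\le f(t)-x(\Phi(c))\le\mu(1-\tau_n)^{|j|}(h_{n+1}-x(c)).$$
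Since $0\le H_n-x(c)\le6$ and $|j+1|\le|j|+1$, we obtain $H_n-h_{n+1}\le6\tau_n$ for all large $n$. As $h_k\le H_k$, summing gives
$$H_n-\lim_kh_k\le6\sum_{k\ge n}\tau_k\le\eta_n$$
for all large $n$. This contradicts (c). For the left side, use $R_{j-1}$. ∎

Let $K\subset[0,1]$ be compact. Call $f\in C(K)$ *tame* if it has no infinite one-sided derivative relative to $K$. That is, whenever $K$ accumulates at $t$ from a given side, the quotient $(f(u)-f(t))/|u-t|$ tends neither to $+\infty$ nor to $-\infty$ as $u\to t$ in $K$ from that side.

**Proposition 5.** *Let $X\ne\{0\}$ be separable and isomorphically polyhedral. There is a compact nowhere dense set $K\subset[0,1]$ containing $0$ and $1$ such that $X$ is linearly isometric to a space of tame functions in $C(K)$.*

*Proof.* Let $\Delta$ be the ternary Cantor set, and let $\gamma:\Delta\to B$ be a weak\* continuous surjection. Let $(x_i)$ be dense in $X$. By (A), choose admissible sets $P_n$ with $B\subset P_n\subset(1+3^{-n})B$ for $n\ge0$.

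Let $I$ be one of the intervals of length $3^{-n}$ in the construction of $\Delta$. Let $W_I$ be the smallest box defined by $x_1,\dots,x_n$ that contains $\gamma(\Delta\cap I)$. Apply Proposition 4 with $C=P_n\cap W_I$, $\varepsilon=3^{-n}$, and $I_0$ the closed middle ninth of $I$. This gives $L_I$ and $g_I$.

The set $K=\Delta\cup\bigcup_IL_I$ is compact and nowhere dense. Extend $\gamma$ to $K$ by
$$\gamma=\frac{g_I}{1+2\cdot3^{-n}}\quad\text{on }L_I .$$
Then $\gamma(K)=B$, and $\|\gamma-g_I\|\le2\cdot3^{-n}$ on $L_I$. For $u\in L_I$, $s\in\Delta\cap I$ and $i\le n$,
$$|x_i(\gamma(u))-x_i(\gamma(s))|\le\operatorname{osc}(x_i\circ\gamma,\Delta\cap I)+3^{1-n}\|x_i\| .$$
Hence each $x_i\circ\gamma$ is continuous on $K$. It follows that $x\mapsto x\circ\gamma$ is a linear isometry into $C(K)$.

It remains to show that $f=x\circ\gamma$ is tame. Since $x$ may be replaced by $-x$, it suffices to exclude the limit $-\infty$. At points of $L_I$, this follows from Proposition 4(ii).

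Suppose $t\in\Delta$ and $K$ accumulates at $t$ from the right. Then so does $\Delta$. So for infinitely many $n$, the point $t$ lies in the left third of its level-$n$ interval $I$. Since $\gamma(t)\in P_n\cap W_I$, Proposition 4(i) gives $u\in L_I$ with
$$f(u)\ge f(t)-2\cdot3^{-n}\|x\|,\qquad3^{-n-2}\le u-t\le3^{-n}.$$
The corresponding quotients are at least $-18\|x\|$. The left side is symmetric. ∎

## 6. Filling the gaps

**Proposition 6.** *Let $K\subset[0,1]$ be compact and nowhere dense, with $0,1\in K$, and let $\omega$ be a modulus. There is a linear isometric extension operator $T:C(K)\to C[0,1]$ such that:*

(i) *if $h\ne0$, then $Th$ satisfies the second condition of (1.1) at every point and from each side;*

(ii) *if $h$ is tame on $K$, then $Th$ is tame on $[0,1]$.*

Choose a dense open set $O\subset(0,1)$ with $|O\cap[2^{-k},2^{1-k}]|\le2^{-k-2}$ for all $k\ge1$, and put
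$$\kappa(y)=|[0,y]\setminus O|\qquad(0\le y\le1).$$
The function $\kappa$ is nondecreasing, $1$-Lipschitz and locally constant on $O$. It satisfies $y/2\le\kappa(y)\le y$.

Call a function $w\ge0$ on $[0,1]$ *large* if $\limsup_{u\to t}w(u)/\omega(|u-t|)=\infty$ at every $t$ and from each side.

**Lemma 7.** *Let $w:[0,1]\to[0,1]$ be continuous and large. Suppose $w$ is positive and locally constant on a dense open set $V\subset(0,1)$, and let $m\ge1$. Then there are a dense open set $U\subset V$ and a continuous large function $b$ with $0\le b\le w$ such that:*

(α) *$\{b>0\}=U$, and $b$ is locally Lipschitz on $U$ and locally constant on a dense open subset of $U$.*

(β) *Each endpoint $t$ of a component $J$ of $U$ is a limit of points $q\in J$ with $b(q)\le|q-t|$.*

(γ) *For each $t\in[0,1-1/m]$ there are $t<p<u$ with $p\notin U$ and $b(u)>\frac m2\omega(u-t)$. The symmetric statement holds to the left of each $t\in[1/m,1]$.*

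*Proof.* Fix $k\ge1$. For each $t\in[0,1-1/k]$, largeness and continuity give an irrational $u\in V$ and a rational $p$ with
$$t<p<u,\qquad\min(w(u),1/k)>k\,\omega(u-t).$$
These conditions persist when $t$ is moved slightly, so finitely many pairs $(p,u)$ serve all such $t$. Do the same on the left for $t\in[1/k,1]$. Let $H_k$ and $F_k$ be the finite sets of all chosen points $p$ and $u$, respectively.

Put $U=V\setminus H_m$. Let $Q\subset U$ be a set of rationals that meets each component of $U$ in a two-sided sequence tending to its two endpoints. The set $Z=Q\cup([0,1]\setminus U)$ is closed and misses every $F_k$. Choose $\lambda_k$ with $\lambda_k\operatorname{dist}(F_k,Z)\ge1$, and set
$$g_0=\min\big(w,\operatorname{dist}(\cdot,[0,1]\setminus U)\big),\qquad g_k=\min\big(w,\tfrac1k,\lambda_k\operatorname{dist}(\cdot,Z)\big),\qquad g=\sup_{k\ge0}g_k .$$

Since $g_k\le1/k$ for $k\ge1$, the function $g$ is continuous. Clearly $g\le w$ and $\{g>0\}=U$. Because $g_0>0$ on $U$, near each point of $U$ the function $g$ is a maximum of finitely many Lipschitz functions. On $Q$ we have $g=g_0$. On $F_k$ we have $g\ge\min(w,1/k)$, so $g$ is large.

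Put $b=\kappa\circ g$, so that $g/2\le b\le g$. On any interval, $g$ is either constant or takes a value in $O$. Hence $b$ is locally constant on a dense open set. All the other assertions follow from the properties of $g$ just listed. ∎

*Proof of Proposition 6.* Define $\mathcal Eh=h$ on $K$. On each gap $(p,q)$ of $K$, put
$$\mathcal Eh(t)=h(p)+\frac{h(q)-h(p)}{\kappa(1)}\,\kappa\Big(\frac{t-p}{q-p}\Big).$$
The values on a gap lie between the two endpoint values, so $\mathcal E$ is a linear isometric extension operator into $C[0,1]$. Each $\mathcal Eh$ is Lipschitz on the closure of each gap. There is a dense open set $V_1\subset[0,1]\setminus K$, independent of $h$, on which every $\mathcal Eh$ is locally constant.

Apply Lemma 7 with $w=1$, $V=V_1$ and $m=1$ to obtain $U_1$ and $b_1$. For $m\ge2$, let $V_m\subset U_{m-1}$ be a dense open set on which $b_{m-1}$ is locally constant. Apply the lemma with $w=b_{m-1}/m$, $V=V_m$ and this $m$ to obtain $U_m$ and $b_m$.

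The sets $U_m$ decrease. The functions $\mathcal Eh,b_1,\dots,b_{m-1}$ are constant on the closure of each component of $U_m$. Also $b_m\le1/m!$ and
$$\sum_{k>m}b_k\le b_m\sum_{i\ge1}(m+1)^{-i}=\frac{b_m}m. \tag{6.1}$$

Let $(s_j)$ be dense in $K$. We distribute each coordinate $h(s_j)$ over infinitely many generations. Let $\psi_2,\psi_3,\dots$ list the functionals $\pm\delta_{s_j}$, each of them infinitely often, and define
$$Th=(1-b_1)\,\mathcal Eh+\sum_{m\ge2}\psi_m(h)\,b_m .$$
The series converges uniformly, and $Th=h$ on $K$. By (6.1) with $m=1$, we have $|Th|\le\|h\|$. Thus $T$ is a linear isometric extension operator.

Fix $h$ with $\|h\|=1$ and put $f=Th$. Let $u$ lie in a component of $U_m$, and let $p$ be either endpoint of that component. Then $b_k(p)=0$ for all $k\ge m$, so (6.1) gives
$$|f(u)-f(p)|\le2b_m(u)\qquad(m\ge1), \tag{6.2}$$
$$|f(u)-f(p)-\psi_m(h)b_m(u)|\le b_m(u)/m\qquad(m\ge2). \tag{6.3}$$
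There is $\sigma>0$ such that $\psi_m(h)$ takes each of the values $\sigma$ and $-\sigma$ infinitely often. We treat the right side of a point $t<1$; the left side is symmetric.

**Proof of (i).** Take a large $m$ with $\psi_m(h)=\sigma\ge2/m$, and take $t<p<u$ from (γ). Since $\omega(u-t)<2/m$, we have $u\to t$ as $m\to\infty$. Increasing $p$ if necessary, we may assume that it is the left endpoint of the component of $U_m$ containing $u$. By (6.3),
$$|f(u)-f(p)|\ge\frac\sigma2b_m(u)>\frac{\sigma m}4\,\omega(u-t).$$
So one of the two points $u'\in\{p,u\}$ satisfies $|f(u')-f(t)|>\frac{\sigma m}8\,\omega(u'-t)$.

**Proof of (ii).** Suppose $h$ is tame. There are three cases.

*Case 1: $t\in U_m$ for every $m$.* Let $q_m$ be the right endpoint of the component of $U_m$ containing $t$. By (γ), $q_m\to t$. Since $b_m(t)>0$, (6.3) shows that $f(t)-f(q_m)$ takes both signs infinitely often. So $f$ has no infinite right derivative at $t$.

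*Case 2: $t$ is the left endpoint of a component of some $U_m$.* By (β) and (6.2), the difference quotients have absolute value at most $2$ along a sequence decreasing to $t$.

*Case 3: neither of these holds.* Let $m$ be least with $t\notin U_m$. Then $[0,1]\setminus U_m$ contains $t$ and accumulates at $t$ from the right. On this set, $f$ agrees with the function $f_{m-1}$ obtained from the formula for $Th$ by replacing $b_k$ with $0$ for all $k\ge m$.

- If $m\ge2$, then $t\in U_{m-1}$, so $f_{m-1}$ is Lipschitz near $t$.
- If $m=1$ and $K$ does not accumulate at $t$ from the right, then $f_0=\mathcal Eh$ is Lipschitz on some interval $[t,t+\delta]$.

In both situations the difference quotients of $f$ are bounded along a sequence decreasing to $t$. In the remaining situation $K$ accumulates at $t$ from the right. Since $f|_K=h$ is tame, $f$ again has no infinite right derivative at $t$. ∎

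## 7. Proofs of the main results

*Proof of the Theorem.* The implication (1)⇒(2) is immediate. The implication (2)⇒(3) follows from Proposition 2 and the separability of $C[0,1]$.

Assume (3), with $X\ne\{0\}$. Replacing $\omega(s)$ by $\omega(s)+s$, we may assume $\omega(s)\ge s$. Compose the isometry of Proposition 5 with the operator of Proposition 6, and let $f$ be a nonzero function in the range.

By Proposition 6(i), $f$ satisfies the second condition of (1.1), so it has no finite one-sided derivative. By Proposition 6(ii), it has no infinite one. This proves (1).

Finally, suppose the absolute difference quotients of $f$ tended to $\infty$ from one side at some point. By the intermediate value theorem, the quotients would eventually have constant sign, giving an infinite one-sided derivative. This proves the first condition of (1.1). ∎

*Proof of the Corollary.* Polyhedrality passes to subspaces, so (a) follows from the Theorem and (F).

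If $K$ is countable, then $C(K)$ is separable and $\{\pm\delta_s:s\in K\}$ is a countable boundary. Lemma 1 and the Theorem then apply. If $K$ is uncountable, the Dirac measures show that $C(K)^*$ is nonseparable, and (a) applies. This proves (b).

The spaces in (c) are separable and isomorphically polyhedral, so (c) follows from the Theorem. ∎

## References

[Be] A. S. Besicovitch, Diskussion der stetigen Funktionen im Zusammenhang mit der Frage über ihre Differenzierbarkeit, *Bull. Acad. Sci. URSS* 19 (1925), 527–540.

[Bo] J. Bobok, Infinite dimensional Banach space of Besicovitch functions, *Real Anal. Exchange* 32 (2006/07), 319–333.

[BD] J. Bobok and J. Dudák, Space of Besicovitch functions isometric to $c$, *Bull. Belg. Math. Soc. Simon Stevin* 33 (2026), 138–144.

[DFH] R. Deville, V. Fonf and P. Hájek, Analytic and polyhedral approximation of convex bodies in separable polyhedral Banach spaces, *Israel J. Math.* 105 (1998), 139–154.

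[Du] J. Dudák, Embedding $C(K)$ for countable $K$ into $C([0,1])$ as Besicovitch functions, arXiv:2607.28038 (2026).

[Fo] V. P. Fonf, Polyhedral Banach spaces, *Math. Notes* 30 (1981), 809–813. See also: On the boundary of a polyhedral Banach space, *Extracta Math.* 15 (2000), 145–154.

[Ha] P. Hájek, Smooth norms that depend locally on finitely many coordinates, *Proc. Amer. Math. Soc.* 123 (1995), 3817–3821.

[He] S. Hencl, Isometrical embeddings of separable Banach spaces into the set of nowhere approximatively differentiable and nowhere Hölder functions, *Proc. Amer. Math. Soc.* 128 (2000), 3505–3511.

[Mo] A. P. Morse, A continuous function with no unilateral derivatives, *Trans. Amer. Math. Soc.* 44 (1938), 496–507.

[PR] D. M. Pellegrino and A. Raposo Jr., $(\alpha,\mathfrak c)$-spaceability of continuous functions with prescribed Hausdorff graph dimension, arXiv:2610.15992 (2026).

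[RP] L. Rodríguez-Piazza, Every separable Banach space is isometric to a space of continuous nowhere differentiable functions, *Proc. Amer. Math. Soc.* 123 (1995), 3649–3654.

[Sa] S. Saks, On the functions of Besicovitch in the space of continuous functions, *Fund. Math.* 19 (1932), 211–219.

[Si] S. Simons, A convergence theorem with boundary, *Pacific J. Math.* 40 (1972), 703–708.
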